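\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CU}{\mathcal{U}}
\newcommand{\CX}{\mathcal{X}}
\newcommand{\CY}{\mathcal{Y}}
\newcommand{\ix}{\mathsf{i}}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thmA}{Theorem \ref{surf}}
\newtheorem*{thmB}{Theorem \ref{four}}

\title[Odd degree subvarieties of intersections of quadrics]
{Quadric fibrations and odd degree subvarieties\\ of intersections of quadrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a very general complex intersection of $r\ge2$ quadrics contains a
surface of odd degree if and only if it contains a plane. This determines exactly
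when the integral Hodge conjecture for $2$-cycles holds on such an intersection of
dimension at least five. For four quadrics we find all dimensions in which odd
degree subvarieties exist. The proofs use a formula for the Witt index of the
associated quadric fibration in the presence of a torus action. We also show that
the analogous statement for subvarieties of dimension $r$ would make the classical
rationality bound for intersections of quadrics optimal in order of magnitude.
\end{abstract}

\maketitle

\section{Introduction}

Quadratic forms $q_1,\dots,q_r$ on an $n$-dimensional vector space $W$ define two
varieties: the intersection of quadrics $X\subset\PP(W)$, and the quadric fibration
$\CX\to\PP^{r-1}$ with equation $\sum a_iq_i=0$. Kuznetsov \cite{K}, confirming a
prediction of Bondal and Orlov, described the derived category of $X$ through the
even Clifford algebra of this fibration. One hopes that the fibration also governs
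the rationality of $X$.

The invariant that matters here is the Witt index of the generic fiber. An
isotropic subspace allows one to replace $\CX$ by a smaller fibration without
changing the Morita class of the even Clifford algebra at the generic point, see
\cite{ABB,KS}. Linear subspaces of $X$ give such isotropic subspaces, and a general
$X$ is rational as soon as it contains a $\PP^{r-1}$, that is, for $n\ge r(r+3)/2$.
More generally, every subvariety of $X$ of odd degree gives an isotropic subspace.
This leads to the following question.

\medskip
\noindent$(*)$ {\em If a very general intersection of $r$ quadrics contains a
subvariety of dimension $j$ and odd degree, does it contain a $\PP^j$?}
\medskip

For $r\le2$ the answer is positive, by the theorems of Springer and of Amer and
Brumer \cite{Br}; see also \cite[Theorem A.5]{HT} and \cite{Oh}. For
$2j\ge\dim X$ the question can be studied by Lefschetz and Noether--Lefschetz
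theory. For $2j<\dim X$, however, $H_{2j}(X,\ZZ)$ is generated by a Hodge class of
degree one, so Hodge theory gives no obstruction. Our main result answers $(*)$
for surfaces and any number of quadrics.

\begin{thmA}
Let $X\subset\PP^{n-1}$ be a very general intersection of $r\ge2$ quadrics.
The following conditions are equivalent:
\begin{enumerate}
\item $X$ contains a surface of odd degree;
\item the generic fiber of $\CX\to\PP^{r-1}$ contains a plane;
\item $X$ contains a plane;
\item $n\ge2r+3$.
\end{enumerate}
If $\dim X\ge5$, they are also equivalent to the integral Hodge conjecture for
$2$-cycles on $X$.
\end{thmA}

The range $n\le 2r+2$ includes the Fano varieties of index one and two.
For four quadrics we treat all dimensions $j$.

\begin{thmB}
A very general intersection of four quadrics in $\PP^{n-1}$ contains a subvariety
of dimension $j\ge0$ and odd degree if and only if $n\ge\min(3j+5,2j+9)$.
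\end{thmB}

Linear subspaces exist for $n\ge3j+5$. So for $r=4$ the answer to $(*)$ is positive
exactly when $j\le4$.

The proofs follow Koll\'ar's strategy \cite{Tr} of bounding degrees of cycles by
specialization. We specialize to a system of quadrics with a torus action. Its
generic form is an orthogonal sum, indexed by the weights modulo $2$, and the Witt
index is additive over this sum. For Theorem~\ref{surf} there are two summands,
and each is handled by inspecting the orbits of the torus.

Let us say what this gives for rationality. A very general intersection of $r\ge3$
quadrics of positive dimension at most $r+1$ is not stably rational, by
Nicaise and Ottem \cite{NO}. For $r=3$ the fourfold case is due to Hassett, Pirutka
and Tschinkel \cite{HPT}, and the bound is sharp. We do not close the gap between
this linear bound and the quadratic bound above. We only prove a reduction
(Corollary~\ref{order}): a positive answer to $(*)$ for $j=r$ and all large $r$
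would show that a quadratic bound is necessary. That case of $(*)$ remains open.

Section~2 collects the background and relates odd degree subvarieties to the Witt
index. The additivity formula is proved in section~3. Section~4 contains the proofs
of the two theorems, and section~5 the reduction of the rationality problem.

\section{Preliminaries}

We work over $\C$. Subvarieties are closed and integral. A property holds for a
{\sf very general} member of a family if it holds outside a countable union of
proper closed subsets of the base.

\subsection{Quadratic forms}

Let $\varphi$ be a quadratic form, possibly degenerate, over a field $F$ of
characteristic zero. It is the orthogonal sum of its radical, of $h$ hyperbolic
planes, and of an anisotropic form $\varphi_{\rm an}$. The maximal dimension of a
subspace on which $\varphi$ vanishes is
$$
\ix(\varphi)=\dim\operatorname{rad}\varphi+h.
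$$
We call this number the {\sf index}. It is the Witt index if $\varphi$ is
nondegenerate. We use the following classical facts, see \cite{L}.

\begin{theorem}\label{classical}
\ 
\begin{enumerate}
\item {\rm(Springer)} An anisotropic form stays anisotropic over extensions of odd
degree.
\item {\rm(Springer)} If $\varphi_\gamma$, $\gamma\in\{0,1\}^s$, are anisotropic
over $F$, then $\perp_\gamma t^\gamma\varphi_\gamma$ is anisotropic over
$F((t_1))\dots((t_s))$. In particular, purely transcendental extensions preserve
the index.
\item {\rm(Tsen--Lang)} An anisotropic form over $\C(\PP^s)$ has dimension at most
$2^s$.
\end{enumerate}
\end{theorem}

We also use the criterion of Debarre and Manivel \cite[Th\'eor\`eme 2.1]{DM}. A
general intersection of $r$ quadrics in $\PP^{n-1}$ contains a $\PP^j$ if and only
if
\begin{equation}\label{linear}
n\ge j+1+\frac{r(j+2)}2\qquad\text{and}\qquad n\ge2j+r+1.
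\end{equation}
For $r\ge2$ the first inequality implies the second.

\subsection{Odd degree subvarieties}

Let $q=(q_1,\dots,q_r)$ be any system of quadratic forms on $W$, and let
$X_q\subset\PP(W)$ be its zero scheme. We do not require $X_q$ to have codimension
$r$. Put
$$
K=\C(a_1,\dots,a_r),\qquad q_a=\sum a_iq_i,\qquad \ix(q)=\ix(q_a),
$$
where $q_a$ is regarded as a form over $K$. By Theorem~\ref{classical}(2) the index
can also be computed over $\C(\PP^{r-1})$. The next statement is a version, for
cycles of any dimension, of a theorem of Colliot-Th\'el\`ene and Levine on
zero-cycles \cite{CTL}.

\begin{proposition}\label{dual}
The scheme $X_q$ contains a subvariety of dimension $j$ and odd degree if and only
if $\ix(q)\ge j+1$.
\end{proposition}

\begin{proof}
Let $Z\subset X_q$ be such a subvariety. Let $h$ be the number of hyperbolic planes
in $q_a$ and put $K'=K(t_1,\dots,t_h)$. In the $l$-th hyperbolic plane choose a
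vector of value $t_l$. These vectors and the anisotropic part of $q_a$ span a
subspace $W'\subset W_{K'}$ of codimension $\ix(q)$. By
Theorem~\ref{classical}(2), $q_a$ is anisotropic on $W'$.

Suppose $j\ge\ix(q)$. The refined intersection of $Z_{K'}$ with $\PP(W')$ and
$j-\ix(q)$ hyperplanes is a zero-cycle of odd degree supported on
$Z_{K'}\cap\PP(W')$. Since $q_a$ vanishes on $Z_{K'}$, the form $q_a|_{W'}$ has a
nontrivial zero over an extension of odd degree. This contradicts
Theorem~\ref{classical}(1).

Conversely, suppose $\ix(q)\ge j+1$. Then there are a birational morphism
$S\to\PP^{r-1}$, with $S$ smooth and projective, and a subbundle
$\CU\subset W\otimes\CO_S$ of rank $j+1$ on which $q_a$ vanishes. Denote by $H$ and
$\xi$ the pullbacks to $\PP_S(\CU)$ of the hyperplane classes of $\PP^{r-1}$ and
$\PP(W)$. As $\sum a_iq_i=0$ on $\PP_S(\CU)$, the tuple $(q_1,\dots,q_r)$ is a
section of the rank $r-1$ bundle
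$$
E=\operatorname{Ker}\big(\CO(2\xi)^{\oplus r}\xrightarrow{\ a\ }\CO(2\xi+H)\big).
$$
Its zero locus maps to $X_q$. The localized top Chern class of $E$ thus pushes
forward to a $j$-cycle on $X_q$, of degree
$$
\xi^j\,c_{r-1}(E)\equiv \xi^jH^{r-1}=1\pmod 2.
$$
Some component of this cycle has odd degree.
\end{proof}

\begin{lemma}\label{semi}
The index of a very general system of $r$ forms in $n$ variables equals the
minimum $\ix(r,n)$ of the indices of all such systems. Moreover,
$$
\ix(r,n)\le\ix(r,n+1),\qquad \ix(r,n+2)\le\ix(r,n)+1.
$$
\end{lemma}

\begin{proof}
Chow varieties are projective. So, for fixed $j$ and $d$, the systems $q$ for which
$X_q$ supports an effective $j$-cycle of degree $d$ form a closed set. By
Proposition~\ref{dual} this set is proper when $j=\ix(r,n)$ and $d$ is odd. This
proves the first claim. For the first inequality, restrict a system to a
hyperplane. For the second, add the product of two new variables to $q_1$.
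\end{proof}

\section{Quadric fibrations with a torus action}

Assign to each coordinate $x$ on $W$ a weight $\mu(x)\in\ZZ^s$. We call a system
$q$ {\sf even} if each $q_i$ is homogeneous of some weight $2\nu_i$, with
$\nu_i\in\ZZ^s$. For $\gamma\in\{0,1\}^s$ let $W_\gamma\subset W$ be the subspace
where all coordinates with $\mu(x)\not\equiv\gamma\pmod2$ vanish.

\begin{proposition}\label{add}
For an even system we have $\ix(q)=\sum_\gamma\ix(q|_{W_\gamma})$.
\end{proposition}

\begin{proof}
Put $K'=K(t_1,\dots,t_s)$. The elements $a_it^{\nu_i}$ are algebraically
independent, and $K'$ is purely transcendental over the field they generate. So
$\ix(q)$ is the index over $K'$ of the form
$$
\psi=\sum_i a_it^{\nu_i}q_i.
$$
Write $\mu(x)=\gamma(x)+2\kappa(x)$ with $\gamma(x)\in\{0,1\}^s$. If a monomial
$xx'$ occurs in $q_i$, then $\mu(x)+\mu(x')=2\nu_i$. Hence
$$
\gamma(x)=\gamma(x')\qquad\text{and}\qquad\nu_i=\gamma(x)+\kappa(x)+\kappa(x').
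$$
The substitution $x\mapsto t^{-\kappa(x)}x$ therefore gives an isometry
$$
\psi\cong\ \perp_\gamma\ t^\gamma\,(q_a|_{W_\gamma}).
$$
Each form $q_a|_{W_\gamma}$ is defined over $K$. By Theorem~\ref{classical}(2) the
sum of the forms $t^\gamma(q_a|_{W_\gamma})_{\rm an}$ is anisotropic. So both the
dimensions of the radicals and the numbers of hyperbolic planes add up.
\end{proof}

Here is a first family of even systems.

\begin{lemma}\label{cycles}
Let $I_1,\dots,I_p$ be distinct subsets of $\{1,\dots,r\}$ of odd cardinality, and
let $n=\sum|I_l|$. Then $\ix(r,n)\le(n-p)/2$.
\end{lemma}

\begin{proof}
For each of these subsets $I$ choose a cyclic order, with successor map
$i\mapsto i^+$. Introduce coordinates $x_{I,i}$, $i\in I$, and put
$$
q_i=\sum_{I\ni i}x_{I,i}\,x_{I,i^+}.
$$
Let $\varepsilon_i$ be the standard basis of $\ZZ^r$. Give $x_{I,i}$ the weight
$\varepsilon_i-\varepsilon_{i^+}+\varepsilon_{i^{++}}-\cdots$, where the sum goes
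once around $I$. Since $|I|$ is odd, $q_i$ has weight $2\varepsilon_i$.

Modulo $2$ the weight of $x_{I,i}$ is the indicator vector of $I$. So the summands
in Proposition~\ref{add} are the forms $\sum_{i\in I}a_ix_{I,i}x_{I,i^+}$. The
determinant of such a form is a nonzero multiple of $\prod_{i\in I}a_i$. Hence its
index is at most $(|I|-1)/2$.
\end{proof}

\section{Odd degree subvarieties of very general intersections}

\subsection{Surfaces}

\begin{theorem}\label{surf}
Let $X\subset\PP^{n-1}$ be a very general intersection of $r\ge2$ quadrics.
The following conditions are equivalent:
\begin{enumerate}
\item $X$ contains a surface of odd degree;
\item the generic fiber of $\CX\to\PP^{r-1}$ contains a plane;
\item $X$ contains a plane;
\item $n\ge2r+3$.
\end{enumerate}
If $\dim X\ge5$, they are also equivalent to the integral Hodge conjecture for
$2$-cycles on $X$.
\end{theorem}

The proof rests on one explicit system. Let $W$ have the $2r+2$ coordinates
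$$
x_0,x_1,\dots,x_{r+1},\qquad y_1,\dots,y_r,
$$
where $x_\mu$ and $y_\mu$ have weight $\mu\in\ZZ$. Put
\begin{equation}\label{model}
q_i=y_i^2+\sum_{\substack{\mu<\mu'\\ \mu+\mu'=2i}}x_\mu x_{\mu'},
\qquad 1\le i\le r.
\end{equation}
This is an even system. For $\gamma=0,1$ let $X_\gamma=X_q\cap\PP(W_\gamma)$.

\begin{lemma}\label{block}
Every curve in $X_\gamma$ has even degree.
\end{lemma}

\begin{proof}
The weights define an action of $\C^*$ on $X_\gamma$. A fixed point has nonzero
coordinates of a single weight $\mu$. If $1\le\mu\le r$, then $q_\mu$ equals
$y_\mu^2$ at such a point, so $y_\mu=0$. Thus at a fixed point the only nonzero
coordinate is some $x_\mu$. In particular, the fixed locus is finite.

Suppose that $X_\gamma$ contains a curve of odd degree. Borel's fixed point
theorem, applied to the Chow variety, gives an invariant effective $1$-cycle of the
same degree. Its components are invariant, and one of them has odd degree. This
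component is the closure of the orbit of a non-fixed point $p$.

Let $\Sigma$ be the set of weights of the nonzero coordinates of $p$. Let
$\mu_-<\mu_+$ be its least and greatest elements, and let $g$ be the greatest
common divisor of the differences of its elements. Then $g$ is even, since
$p\in\PP(W_\gamma)$. The orbit is parametrized birationally by the $g$-th power of
the coordinate on $\C^*$, so its closure has degree $(\mu_+-\mu_-)/g$. This number
is odd, that is,
\begin{equation}\label{ends}
\mu_+\equiv\mu_-+g\pmod{2g}.
\end{equation}

Split the set of $\mu$ with $x_\mu(p)\ne0$ into two parts: $S_0$, where
$\mu\equiv\mu_-\pmod{2g}$, and $S_1$, where $\mu\equiv\mu_-+g\pmod{2g}$. The two
limit points of the orbit are fixed points of $X_\gamma$, so $x_{\mu_-}(p)\ne0$ and
$x_{\mu_+}(p)\ne0$. By \eqref{ends}, both $S_0$ and $S_1$ are nonempty. Put
$$
\mu_0=\max S_0,\qquad \mu_1=\max S_1,\qquad i=(\mu_0+\mu_1)/2.
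$$
The numbers $\mu_0$ and $\mu_1$ are distinct, have the same parity, and lie between
$0$ and $r+1$. Hence $i$ is an integer with $1\le i\le r$.

Let us evaluate $q_i$ at $p$. We have $i\equiv\mu_-+g/2\pmod g$, so
$i\notin\Sigma$ and $y_i(p)=0$. Next, $2i\equiv2\mu_-+g\pmod{2g}$. So a monomial
$x_\mu x_{\mu'}$ of $q_i$ which is nonzero at $p$ has one index in $S_0$ and the
other in $S_1$. As these indices sum to $\mu_0+\mu_1$, they equal $\mu_0$ and
$\mu_1$. Therefore
$$
q_i(p)=x_{\mu_0}(p)\,x_{\mu_1}(p)\ne0,
$$
which contradicts $p\in X_\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{surf}]
Conditions (1) and (2) are equivalent by Proposition~\ref{dual}. Conditions (3) and
(4) are equivalent by \eqref{linear}, and (3) implies (1).

For the system \eqref{model}, Lemma~\ref{block} and Proposition~\ref{dual} give
$\ix(q|_{W_\gamma})\le1$ for $\gamma=0,1$. By Proposition~\ref{add} we get
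$\ix(q)\le2$. Lemma~\ref{semi} now shows that $\ix(r,n)\le2$ for all $n\le2r+2$.
Thus (2) implies (4).

If $\dim X\ge5$, the Lefschetz theorem shows that the degree map
$H_4(X,\ZZ)\to\ZZ$ is an isomorphism, and that all classes in this group are Hodge
classes. If $X$ contains a plane, the generator is algebraic. If the generator is
algebraic, then $X$ contains a surface of odd degree.
\end{proof}

\subsection{Four quadrics}

\begin{theorem}\label{four}
A very general intersection of four quadrics in $\PP^{n-1}$ contains a subvariety
of dimension $j\ge0$ and odd degree if and only if $n\ge\min(3j+5,2j+9)$.
\end{theorem}

\begin{proof}
If $n\ge3j+5$, there is a $\PP^j$ by \eqref{linear}. If $n\ge2j+9$, then
Theorem~\ref{classical}(3) gives $\ix(4,n)\ge(n-8)/2>j$, and
Proposition~\ref{dual} applies.

For the converse, let first $j\le4$. Apply Lemma~\ref{cycles} to the four
one-element subsets of $\{1,2,3,4\}$ and $j$ of its three-element subsets. This
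gives $\ix(4,3j+4)\le j$. In particular $\ix(4,16)\le4$, so Lemma~\ref{semi} gives
$\ix(4,2j+8)\le j$ for all $j\ge4$. As $\ix(4,n)$ is nondecreasing in $n$, we have
$\ix(4,n)\le j$ whenever $n<\min(3j+5,2j+9)$. We conclude by
Proposition~\ref{dual}.
\end{proof}

\section{The rationality problem}

We now show that a positive answer to $(*)$ produces irrational intersections of
quadrics. The use of an affine quadric fibration which is anisotropic at infinity
comes from Schreieder \cite{S}; see also \cite{H,BBPZ}. Lowering degrees by
auxiliary affine variables is as in Lange and Zhang \cite{LZ}. Instead of
unramified cohomology we use $R$-equivalence, whose specialization was applied to
rationality in \cite{CTP}.

Recall that $R$-equivalence on the $F$-points of a projective $F$-scheme is
generated by identifying the images of the $F$-points of $\PP^1_F$ under any
morphism. We need two facts. A smooth projective stably rational variety in
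characteristic zero has a single $R$-equivalence class over every field extension
\cite[Proposition 10]{CTS}. For a projective scheme over a discrete valuation ring,
$R$-equivalent points of the generic fiber have $R$-equivalent reductions
\cite{Ko}.

\begin{theorem}\label{trap}
Let $q$ be a system of $r\ge2$ forms in $n\ge2m+2$ variables, with $q_a$
nondegenerate. Assume that $X_q$ contains a $\PP^{m-1}$, but no subvariety of
dimension $m$ and odd degree. Then a very general complete intersection of
$3r+m-1$ quadrics of dimension $n-2m+r-2$ is not stably rational.
\end{theorem}

\begin{proof}
Set $a_1=1$, and let $\beta$ be the bilinear form with $\beta(v,v)=q_a(v)$. Let
$\PP(\Lambda)\subset X_q$ be the given subspace. Choose a basis
$\lambda_1,\dots,\lambda_m$ of $\Lambda$ and a complement $W'$ to $\Lambda$ in $W$.
By Proposition~\ref{dual} we have $\ix(q)=m$. So the restriction $\varphi$ of $q_a$
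to
$$
V=\Lambda^\perp\cap W'\cong\Lambda^\perp/\Lambda
$$
is anisotropic over $\C(a_2,\dots,a_r)$. As $\varphi\ne0$, there is a constant
vector $y_0\in W'$ with $\beta(y_0,V)\ne0$.

{\em Step 1: a base without rational curves.}
Let $k_0\subset\C$ be a countable algebraically closed field of definition of these
data. Choose $\tau\in\C$ transcendental over $k_0$, and let $k_1$ be the algebraic
closure of $k_0(\tau)$. The equations
\begin{equation}\label{base}
b_i^2=1+\tau a_i^2,\qquad c_i^2=1-\tau a_i^2,\qquad 2\le i\le r,
\end{equation}
define a product $B$ of smooth affine curves of genus one. Expanding the square
roots embeds $k_1(B)$ into the field of Puiseux series in $\tau$ over
$k_0(a_2,\dots,a_r)$. By Theorem~\ref{classical}(2), $\varphi$ is anisotropic over
$k_1(B)$. Since $k_1$ is algebraically closed, a nontrivial zero over $L=\C(B)$
would specialize to one over $k_1(B)$. So $\varphi$ is anisotropic over $L$.

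{\em Step 2: the degeneration.}
Add the variables $y\in W'$ and $z_1,\dots,z_r$, and the equations
\begin{equation}\label{fiber}
\begin{gathered}
z_i=q_i(y)\quad(1\le i\le r),\qquad
\beta(\lambda_l,y-y_0)=0\quad(1\le l\le m),\\
\sum_{i=1}^r a_i\big(z_i-q_i(y_0)\big)=0.
\end{gathered}
\end{equation}
In all, \eqref{base} and \eqref{fiber} are $\rho=3r+m-1$ equations of degree at
most two in $N=4r-3+n-m$ variables. Note that $N-\rho=n-2m+r-2$. Homogenize them to
quadrics $f_1,\dots,f_\rho$, with zero scheme $Y_0\subset\PP^N$. Let $U\subset Y_0$
be the original affine scheme.

Let $\eta\in B(L)$ be the generic point. In terms of $v=y-y_0$, the fiber of
$U\to B$ over $\eta$ is
$$
U_\eta=\{v\in V_L\mid\varphi(v)+2\beta(y_0,v)=0\}.
$$
Let $u\in U_\eta(L)$ be the point $v=0$. Since $B$ is smooth and
$\beta(y_0,V)\ne0$, the Jacobian matrix of the equations has rank $\rho$ at $u$.

{\em Step 3: the $R$-equivalence class of $u$ in $Y_0(L)$ lies in $U_\eta(L)$.}
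Suppose that a morphism $\PP^1_L\to(Y_0)_L$ sends some $L$-point into $U_\eta$.
Then its generic point maps to $U_L$. The induced rational map to $B_L$ is
constant, hence equal to $\eta$. So the morphism is given by a vector $v$ of
rational functions with $\varphi(v)=-2\beta(y_0,v)$. If $v$ had a pole of order
$e>0$ at an $L$-point, the left side would have a pole of order $2e$, by
anisotropy. The right side has a pole of order at most $e$. Thus all $L$-points of
$\PP^1_L$ map into $U_\eta$, which proves the claim.

{\em Step 4: conclusion.}
Choose quadrics $g_1,\dots,g_\rho$ with coefficients algebraically independent over
$k_1$. Let $\CY$ be the projective scheme over $\C[[t]]$ given by $f_l+tg_l=0$. The
coefficients of these equations are algebraically independent over $\QQ$. So an
isomorphism of fields $\overline{\C((t))}\cong\C$ identifies the geometric generic
fiber with a very general complete intersection of the required type.

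Suppose this fiber is stably rational. After replacing $t$ by a root of $t$, we may
assume that the generic fiber is stably rational over $\C((t))$ and has a rational
point $p$. By Hensel's lemma, $u$ lifts to a point of $\CY(L[[t]])$. This lift is
$R$-equivalent to $p$ over $L((t))$. Hence $u$ is $R$-equivalent to the reduction of
$p$, which is a $\C$-point. But a $\C$-point does not lie over $\eta$, since
$\dim B>0$. This contradicts Step~3.
\end{proof}

\begin{corollary}\label{order}
Let $r\ge2$ and assume that $(*)$ has a positive answer for $r$ quadrics and $j=r$.
Then a very general complete intersection of $4r-1$ quadrics of dimension
$\lceil r(r+2)/2\rceil-2$ is not stably rational.
\end{corollary}

\begin{proof}
Take $m=r$ and $n=r+\lceil r(r+2)/2\rceil$. By \eqref{linear}, a very general $X_q$
contains a $\PP^{r-1}$ but no $\PP^r$. By assumption it then contains no subvariety
of dimension $r$ and odd degree. So Theorem~\ref{trap} applies.
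\end{proof}

\end{document}
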